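\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bn}{\mathbf{N}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Hearing the branch points of a stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $1<\alpha<3/2$, the eigenvalues of the natural Dirichlet form on an $\alpha$-stable tree almost-surely determine the widths of all its branch points, which are the continuum counterparts of vertex degrees. These random quantities do not affect Weyl's law. Instead, they govern the correlations between eigenvalues near $\lambda$ whose relative separation is of order $\lambda^{-1/(2\alpha-1)}$. We show that an explicit statistic of such pairs converges almost-surely to a sum, over the branch points, of a deterministic function of their widths, and that this sum can be inverted. The proof combines Wegner, Minami and Green function estimates for stable trees with a Poisson approximation at a wide branch point and a martingale argument along the levels of the tree.
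\end{abstract}

\section{Introduction}

This article concerns Kac's question \cite{Kac} of what the spectrum of a space reveals about its shape, in the case of the $\alpha$-stable trees, $\alpha\in(1,2)$. These are the scaling limits of critical Galton--Watson trees with heavy-tailed offspring distributions \cite{DLG02}, \cite{DLG}. Their spectral theory was initiated by Croydon and Hambly \cite{CH}, following work on the continuum random tree \cite{CH0}. They proved that the eigenvalue counting function almost-surely satisfies
\begin{equation}\label{weyl}
N(\lambda)\sim C\lambda^{\gamma},\qquad \gamma:=\frac{\alpha}{2\alpha-1},
\end{equation}
with $C$ deterministic. Thus the spectrum reveals $\alpha$, but at this order all realisations sound alike. Our aim is to show that the high frequencies nevertheless record an infinite family of macroscopic features of the individual tree.

To state the results, let $\mathcal{T}$ be the $\alpha$-stable tree under a probability measure $\bp$, with metric $d$ and mass measure $\mu$ of total mass one. Let $(\mathcal{E},\mathcal{F})$ be the Dirichlet form on $L^2(\mathcal{T},\mu)$ whose resistance metric is $d$ (see \cite{Kig}, \cite{CH}), and let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be its eigenvalues. Every branch point $b$ of $\mathcal{T}$ has infinite degree, and we call it a \emph{hub}. Its size is measured by its \emph{width} $\Delta_b$: up to a normalising constant, this is the limit as $t\to0$ of $t^{1/(\alpha-1)}$ times the number of components of $\mathcal{T}\setminus\{b\}$ that reach distance $t$ from $b$ (\cite{DLG}, Theorems 4.6 and 4.7). The widths are the jumps of the stable excursion that codes $\mathcal{T}$, and also the lengths of the loops of the associated looptree \cite{CK}.

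\begin{thm}\label{hear}
Let $\alpha\in(1,3/2)$. There is a measurable map which, $\bp$-a.s., sends the sequence $(\lambda_k)_{k\ge0}$ to the decreasing sequence of the widths of all the hubs of $\mathcal{T}$.
\end{thm}

The widths are read from the correlations between neighbouring eigenvalues. Put $\varphi(t):=(t-i)^{-2}$ and, for $\lambda,h>0$, define
\[
\Phi(\lambda,h):=\int_\lambda^{2\lambda}\sum_{k\ne l}\varphi\Big(\frac{\lambda_k-E}{hE}\Big)\overline{\varphi\Big(\frac{\lambda_l-E}{hE}\Big)}\,\frac{dE}{E}.
\]
This is a weighted count of the pairs of eigenvalues of order $\lambda$ at relative distance of order $h$. Since $\int\varphi=0$, uncorrelated pairs cancel on average.

\begin{thm}\label{main}
Let $\alpha\in(1,3/2)$. There is a bounded deterministic function $\Psi$ on $(0,\infty)$ such that the following statements hold.\\
(a) For every $p<2$, $\Psi(x)=O(x^p)$ as $x\to0$. Moreover, $\Psi(x)\to-\frac32\ln 2\,\sin^2(\pi\gamma)$ as $x\to\infty$.\\
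(b) $\bp$-a.s., for Lebesgue-a.e. $u>0$,
\[
\lim_{j\to\infty}\Phi\big((2^ju)^{2\alpha-1},2^{-j}\big)=\sum_{b}\Psi(u\Delta_b),
\]
where the sum is over the hubs of $\mathcal{T}$ and converges absolutely.
\end{thm}

By (\ref{weyl}), altering finitely many eigenvalues changes the quantity on the left by $O(2^{-j(3-\alpha)})$. The proof of Theorem \ref{hear} uses only this limit, and so we also obtain the following.

\begin{cor}
If $\alpha\in(1,3/2)$, then the widths are, up to null sets, measurable with respect to $\bigcap_n\sigma(\lambda_k:k\ge n)$. In particular, this tail $\sigma$-algebra is not trivial.
\end{cor}

The mechanism is as follows. A hub of width $\Delta$ carries about $\Delta\lambda^{1/(2\alpha-1)}$ subtrees whose lowest frequency is of order $\lambda$. These interact through a single point, and so their eigenvalues repel one another on the relative scale $h=\lambda^{-1/(2\alpha-1)}$. This makes a contribution of order one to $\Phi(\lambda,h)$. The eigenvalues involved are a vanishing fraction of the $\lambda^\gamma=h^{-\alpha}$ that are present, and chance coincidences among the others produce noise of order $h^{3/2-\alpha}$. This is the origin of the restriction $\alpha<3/2$.

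\begin{rem}
We do not claim that the eigenvalues determine how the hubs are arranged, and we prove no inverse result for $\alpha\ge3/2$. The scale $\lambda^{1/(2\alpha-1)}$ is the one at which a stable second order term for $N(\lambda)$ was conjectured in \cite{CH}. Theorem \ref{main} concerns pair correlations, and does not address that conjecture.
\end{rem}

Earlier work on the spectra of random real trees has concentrated on the counting function; besides \cite{CH0} and \cite{CH}, see the central limit theorem of \cite{CCH}. We know of no previous result that recovers the branching structure of such a tree from its eigenvalues. For comparison, almost all finite trees have a cospectral mate \cite{Sch}, whereas finite metric graphs with rationally independent lengths can be heard, by means of a trace formula \cite{GS}. Kac's question has also been posed for Liouville quantum gravity \cite{Ber}.

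Several of our ideas come from elsewhere. The repulsion caused by a rank one coupling of a Poisson spectrum was studied for star graphs and \v{S}eba billiards in \cite{BK}, \cite{BGS} and \cite{BBK}, and the random Herglotz function that defines $\Psi$ is of the kind considered in \cite{AW}. Our local estimates adapt those of Wegner \cite{Weg} and Minami \cite{Min}, and the fractional moment bound for transfer matrices in \cite{CKM}.

The article is arranged as follows. Section \ref{s2} describes the decompositions of the tree that we use and derives first moment bounds. Section \ref{s3} contains the local spectral estimates, and Section \ref{s4} computes the contribution of a single wide hub. In Section \ref{s5} we show that all other contributions vanish, and deduce the theorems. Standard formulae for Poisson processes are collected in an appendix.

\section{Dirichlet forms and decompositions of the tree}\label{s2}

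Until Section \ref{s5} we only need $\alpha\in(1,2)$. Set $\kappa:=1/(2\alpha-1)$ and $\beta:=1-\gamma$. Let $\bn$ be the $\sigma$-finite law of the L\'evy tree with branching mechanism $q\mapsto q^\alpha$, and let $\pi(d\Delta)=c\Delta^{-1-\alpha}d\Delta$ be its L\'evy measure. For a tree $A$ with root $\rho$, write $\sigma$ for its mass, $\hgt$ for its height, $|y|:=d(\rho,y)$, and $y\wedge y'$ for the most recent common ancestor of $y$ and $y'$. The \emph{subtrees at} a hub $b$ are the closures of the components of $A\setminus\{b\}$ that do not contain $\rho$, rooted at $b$. A \emph{star} of intensity $\Delta\bn$ is obtained by identifying the roots of the atoms of a Poisson process with this intensity. We use the following known facts.

\begin{itemize}
\item[(T1)] Let $A^{(r)}$ be $A$ with masses multiplied by $r$ and distances by $r^{1-1/\alpha}$. This multiplies widths by $r^{1/\alpha}$ and eigenvalues by $r^{-1/\gamma}$. We have $\bn=c\int_0^\infty \bp(\mathcal{T}^{(r)}\in\cdot)\,r^{-1-1/\alpha}dr$, so that $\bn[F(A^{(r)})]=r^{1/\alpha}\bn[F]$. Also $\bn(\hgt>t)=ct^{-1/(\alpha-1)}$.
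\item[(T2)] There are local time measures $\ell^t$ on the level sets, with $\mu=\int\ell^tdt$, whose total masses $L_t$ satisfy $\bn[L_t]=1$. Given the $\sigma$-algebra $\mathcal{B}_t$ generated by the tree up to height $t$, the subtrees above this height form a Poisson process of intensity $\ell^t\otimes\bn$ (\cite{DLG}, Theorem 4.2).
\item[(T3)] Under $\bn(dA)\ell^t(dy)$, the tree consists of the segment from $\rho$ to $y$, on which hubs occur according to a Poisson process of intensity $ds\,\Delta\pi(d\Delta)$. Each carries an independent star of intensity $\Delta\bn$. Furthermore, $\bn$ is invariant under re-rooting at a $\mu$-random point (\cite{DLG}, Theorem 4.5 and Proposition 4.8).
\item[(T4)] Under $\bn(dA)\sum_b\delta_b$, the tree with a distinguished hub is obtained by sampling $(A_0,y_0,\Delta)$ from $\bn(dA_0)\mu(dy_0)\pi(d\Delta)$ and attaching an independent star of intensity $\Delta\bn$ at $y_0$. We call $A_0$ the \emph{root side} of the hub. This is the compensation formula for the jumps of the coding process, combined with the strong Markov property; see \cite{Mie} and \cite{ADN}.
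\end{itemize}

\begin{lem}\label{vol}
For $v>0$ and $t\in(0,\infty]$, let $V^v_t$ be the mass of the points of height at most $t$ with no ancestor of width greater than $v$. Put $\tau:=t\wedge v^{\alpha-1}$. Then $\bn[V_t^v]\le C\tau$ and
\[\bn[(V_t^v)^k]\le C_k\tau^{k+1}v^{k-\alpha},\qquad k\ge2.\]
The $\bn$-measure of the event that some point of height greater than $2t$ has no such ancestor is at most $Ct^{-1/(\alpha-1)}\exp(-ctv^{1-\alpha})$.
\end{lem}
\begin{proof}
By (T3), a typical point at height $s$ has no such ancestor with probability $\exp(-csv^{1-\alpha})$. This gives the first claim and, with (T2), the last. Write $a_k$ for the $k$th moment. Applying (T4) and Mecke's formula at the most recent common ancestor of $k$ points gives
\[a_k\le a_1\sum a_{k_1}\cdots a_{k_j}\int_0^v\Delta^j\pi(d\Delta),\]
where the sum is over the partitions of the points into $j\ge2$ blocks, of sizes $k_1,\dots,k_j$. The claim follows by induction, since it implies $a_k\le C_k\tau^kv^{k-1}$.
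\end{proof}

From now on $h$ is sufficiently small. We fix exponents $0<\epsilon\ll\delta\ll\eta\ll1$, each sufficiently small in terms of $\alpha$ and the next, and put
\[R:=h^{-\epsilon},\qquad w:=h^{-\eta},\qquad \Delta_-:=h^{-1+\delta},\qquad\Delta_+:=h^{-1-\delta},\qquad H:=h^{1-\alpha-\epsilon}.\]
We will study eigenvalues of order one on trees of mass about $h^{-\alpha}$. Such trees have $\bn$-measure of order $h$, height less than $H$, and largest width of order $1/h$. The length $R$ will bound the range of spectral interactions. Positive constants $c,C$ that occur in exponents do not depend on $\epsilon,\delta,\eta$. We write $X\lesssim Y$ for $X\le R^CY$, and call a quantity \emph{negligible} if it is $O(h^k)$ for every $k$.

For $t\le5R$, let $V$ be the mass and $W$ the largest width up to height $t$. By (T4) and Lemma \ref{vol}, for any $v>0$ and any event $B$,
\begin{equation}\label{VW}
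\bn(W>v)\lesssim v^{-\alpha},\quad \bn[V^k;W\le v]\lesssim v^{k-\alpha}\ \ (k=2,3),\quad \bn[V;B]\lesssim\bn(B)^{1-1/\alpha}.
\end{equation}
The third bound holds because the first two give $\bn(V>v)\lesssim v^{-\alpha}$.

A hub is \emph{wide} if its width is in $(\Delta_-,\Delta_+]$. A tree is \emph{small} if it has no hub of width greater than $w$, and $\bn_w$ is the restriction of $\bn$ to small trees. By scaling, $\bn(\text{not small})=c/w$. Put $\chi:=\sigma(1+\hgt)$. Lemma \ref{vol} shows that, for each $k\geq 1$,
\begin{equation}\label{chi}
\bn_w[\chi^k]\le w^{C_k},\qquad \bn_w[\chi^k;\chi>w^3]\text{ is negligible}.
\end{equation}

We now turn to the spectral quantities. Write $G(y,y')=G(y,y';z)$ for the resolvent kernel, which has poles at the eigenvalues, and $G_y:=G(y,\cdot)$. We use both the Neumann problem and the problem with a Dirichlet condition at the root. For the latter, let $(\theta_k,\phi_k)$ be the eigenpairs and $q_k:=(\int\phi_kd\mu)^2$, so that $\sum q_k=\sigma$. The basis is chosen so that $q_k\neq0$ for at most one function in each eigenspace. The solution of the eigenvalue equation at $z$ that equals one at the root, and the \emph{admittance} of $A$, are
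\[u_A:=1+\sum_k\frac{z\int\phi_kd\mu}{\theta_k-z}\,\phi_k,\qquad m_A(z):=z\int u_A\,d\mu=\sum_k\frac{q_kz\theta_k}{\theta_k-z}.\]
The admittance is a Herglotz function, with $\im m_A=\im z\,\|u_A\|^2$ and $m_A'=\int u_A^2d\mu$. Moreover,
\[Y_A:=-m_A(-1)=\min\{\mathcal{E}(f,f)+\|f\|^2:f(\rho)=1\}\le\sigma.\]
Suppose that trees $A_i$ are glued at their roots, and let $G^0$ be the resolvent kernel with a Dirichlet condition at the gluing point. With $u=u_{A_i}$ on $A_i$, we have the rank one formula
\begin{equation}\label{glue}
G(y,y')=G^0(y,y')-\frac{u(y)u(y')}{M},\qquad M:=\sum_im_{A_i}.
\end{equation}

\begin{lem}\label{poles}
Let $p_k:=\theta_k^\gamma q_k$. Under $\bn$, the points $(\theta_k,p_k)$ with $p_k>0$ have intensity $\theta^{\kappa-1}d\theta\,\nu(dp)$, where $\bar p:=\int p\,d\nu\in(0,\infty)$ and $\int p^{3/2}d\nu<\infty$. Under $\bn_w$ the intensity is $\theta^{\kappa-1}d\theta\,\nu_{w\theta^\kappa}(dp)$, where $\nu_v\le\nu$ increases with $v$ and $\int p\,d(\nu-\nu_v)\le Cv^{-1/2}$.
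\end{lem}
\begin{proof}
Both $p_k$ and the product of $\theta_k^\kappa$ with the largest width are scale invariant. Hence (T1) gives the form of the intensities.

For the bounds, fix $s>0$ and consider the finitely many subtrees above height $s$ with $Y>1/s$. Let $f$ decrease linearly from $1$ to $0$ along the paths leading to them, vanish on them, and be constant on the side branches up to height $s$. On each other subtree above height $s$, take $f$ to be the appropriate multiple of its minimiser. Testing with $f$ and using (T2),
\[\bn[Y]\le s+\bn[Y\wedge s^{-1}],\]
which is finite as $Y\le\sigma$. Therefore $\bn[(Y-t)_+]\le1/t$ for all $t>0$. It follows that $\bn[Y^{3/2}]<\infty$, and that $\bn[Y;B]\le2\bn(B)^{1/2}$ for every event $B$. The claims follow because $Y\ge c\sum_{\theta_k\in[1/2,1]}p_k$.
\end{proof}

Let $\mathbb{D}:=\{z:\re z\in[1/2,3],\ \im z\in[h/4,4h]\}$, and let $\hat m_A$ be the sum of the moduli of the terms of $m_A$. Since $\kappa-\gamma=\gamma-1$, the lemma gives, for $z\in\mathbb{D}$,
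\begin{equation}\label{mbound}
\bn[m_A(z)]=-\frac{\pi\bar p\,(-z)^\gamma}{\sin\pi\gamma},\qquad \bn[\hat m_A(z)]\lesssim1,\qquad \bn[\hat m_A(z);\text{not small}]\lesssim w^{-1/2}.
\end{equation}
Unless stated otherwise, $z=E(1+ih)$ with $E\in[1,2]$. Note the deterministic bound $\int_1^2|m_A(z)|dE\lesssim Y_A$.

Next we express $\Phi$ through kernels. For eigenpairs $(\lambda_k,\phi_k)$ under either boundary condition, put $\varphi_k:=(hE)^2/(\lambda_k-z)^2$ and
\[g(y,y'):=\sum_k\varphi_k\phi_k(y)\phi_k(y')=(hE)^2\partial_zG(y,y'),\qquad\varrho_y:=g(y,y),\]
\[K(y,y'):=\re(\varrho_y\overline{\varrho_{y'}})-|g(y,y')|^2=\tfrac12\sum_{k,l}\re(\varphi_k\overline{\varphi_l})\big(\phi_k(y)\phi_l(y')-\phi_l(y)\phi_k(y')\big)^2.\]
For the Neumann problem, we then have
\begin{equation}\label{PhiK}
\Phi(1,h)=\int_1^2\iint K(y,y')\,\mu(dy)\mu(dy')\,\frac{dE}{E}.
\end{equation}
A star superscript indicates that each $\varphi_k$ has been replaced by $|\varphi_k|$. Thus $g^*=hE\im G$ and
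\[|\varrho_y|\le\varrho^*_y,\qquad |K(y,y')|\le K^*(y,y')=(hE)^2\det\im G|_{\{y,y'\}}.\]
As $|\varphi_k|\le1$, every set $U$ satisfies
\begin{equation}\label{square}
\Big(\int_U\varrho^*d\mu\Big)^2\le\int_U\varrho^*d\mu+\iint_{U^2}K^*d\mu\,d\mu.
\end{equation}

We regard $\mathcal{H}:=L^2([1,2],dE/E;\mathbb{C})$ as a real Hilbert space, and write $\|\cdot\|_1$ for the corresponding $L^1$ norm. For an interval $I$, define the element
\[D_I(A):=\int_{|y|\in I}\varrho_y\,\mu(dy)\]
of $\mathcal{H}$ using the Dirichlet problem on $A$. We omit $I$ when $I=[0,\infty)$. Since $G(y,y;-1)\le|y|$ in the Dirichlet case,
\begin{equation}\label{crude}
\sup_ED_I^*+h^{-1}\|D_I^*\|_1\le C\int_{|y|\in I}|y|\,\mu(dy).
\end{equation}

\begin{lem}\label{mean}
If $I\subset[0,5R]$, then $\|\bn[D_I]\|\lesssim h^{3/2}$. For any interval $I$, $\|\bn_w[D_I]\|\le w^Ch^{3/2}$ and $\sup_E\bn_w[D^*_I]\le w^Ch$.
\end{lem}
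\begin{proof}
It suffices to take $I=[0,t)$. For $v=\infty$ or $v=w$, let
\[n_{t,v}:=\bn_v\Big[\sum_k\delta_{\theta_k}\int_{|y|<t}\phi_k^2\,d\mu\Big].\]
By (T1), $n_{t,v}(sB)=s^\kappa n_{s^\beta t,s^\kappa v}(B)\ge s^\kappa n_{t,v}(B)$ for $s\ge1$. Hence $n_{t,v}$ has a density $\theta^{\kappa-1}f(\theta)$ with $f$ non-decreasing. Also $\int(1+\theta)^{-1}dn_{t,v}\le a$, where $a=t^2$ in the first case and $a=w^C$ in the second. On $[1/2,3]$, the density therefore has supremum and total variation at most $Ca$. The rest of the spectrum contributes $O(ah^2)$, and the last claim follows. For the others, integrate $(hE)^2(\theta-z)^{-2}$ by parts on $[1/2,3]$ and use $\|(\theta-z)^{-1}\|_{\mathcal{H}}\le Ch^{-1/2}$.
\end{proof}

\section{Local spectral estimates}\label{s3}

We first show that eigenvalues rarely cluster. The tree has no random potential to average over, so we use the masses of certain tiny subtrees instead.

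Fix $C_0$ such that, with positive $\bp$-probability, the height and all the widths of $\mathcal{T}$ are at most $C_0$. A \emph{control} is a tree $A^{(r)}$, where $A$ is such a tree of unit mass and $r\in[r_0,2r_0]$, with $r_0:=R^{-2\alpha}$. The controls have $\bn$-measure $cR^2$. Call a hub \emph{marked} if its width exceeds $1/R$; controls contain no marked hubs. Let $\Omega$ be the event that
\begin{itemize}
\item at least three of the subtrees at each marked hub are controls, and
\item each component of the complement of the marked hubs has mass and diameter at most $1/10$.
\end{itemize}
Then $\bn(\Omega^c)$ is negligible. Indeed, Lemma \ref{vol} with $v=1/R$ deals with the component of the root. The remaining components are root components of subtrees at marked hubs. So, by (T4), the expected number of failures of either kind below height $h^{-k}$ is negligible for every $k$, and $\bn(\hgt>h^{-k})=ch^{k/(\alpha-1)}$.

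Suppose that $\Omega$ holds and $|z|\le4$. In the Neumann case, assume also that there is a marked hub. Let $y$ lie in the component $O$, whose boundary contains the finite set $\partial O$ of marked hubs. Then
\begin{equation}\label{maxp}
G_y=G^O_y+\sum_{b\in\partial O}\omega_b(y)G_b,\qquad\|G^O_y\|\le1,\qquad\sum_b|\omega_b(y)|\le2.
\end{equation}
Here $G^O$ is the resolvent on $O$ with Dirichlet conditions on $\partial O$ (and at the root, in the Dirichlet case). The function $\omega_b$ solves the eigenvalue equation in $O$, with boundary value one at $b$ and zero elsewhere. The bounds follow by expanding in $z$, since at $z=0$ the operator $G^O$ has norm at most $1/100$ on bounded functions.

Call $F(A,y,y')\ge0$ \emph{admissible} if it is unchanged when a control at a marked hub, containing neither $y$ nor $y'$, is replaced by another control. Examples are functions of $|y|$, $|y'|$, $y\wedge y'$, and the positions and sizes of the hubs of width greater than one.

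\begin{propn}\label{WM}
Let $\re z\in[1/2,3]$ and $0<\im z\le1$. Let $F$ be admissible and, in the Neumann case, suppose it vanishes on trees without marked hubs. Then
\[\bn\Big[\mathbf{1}_\Omega\iint F\,\big(\im G(y,y)+\det\im G|_{\{y,y'\}}\big)\,d\mu\,d\mu\Big]\lesssim\bn\Big[\iint F\,d\mu\,d\mu\Big].\]
The bound for $\im G(y,y)$ also holds with a single point of integration. The same statements hold for a star of intensity $\Delta\bn_w$, whose centre is counted as marked.
\end{propn}
\begin{proof}
Work under $\bn(dA)\mu(dy)\mu(dy')$. At each marked hub, choose uniformly one of the controls that contain neither $y$ nor $y'$. By (T4) and Mecke's formula, the subtrees at a hub that avoid these two points form a Poisson process, given the rest. So, given everything else, including their shapes, the masses of the chosen controls are independent, with densities at most $C/r_0$ on $[r_0,2r_0]$. The quantities $F$, $\mathbf{1}_\Omega$, $\omega_b(y)$ and $\omega_b(y')$ do not depend on these masses. Write $\be'$ for the average over them.

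The series for the admittance of a control of mass $r$ shows that, uniformly in its shape,
\[\partial_r\re m=\re z+o(1),\qquad\im m=(1+o(1))\,r\im z.\]
For distinct marked hubs $b,b'$, we have $G|_{\{b,b'\}}=-B^{-1}$ with $B=B_1+{\rm diag}(m,m')$. Here $m,m'$ are the admittances of the two controls, and $B_1$ is a symmetric matrix with $\im B_1\ge0$ that does not depend on them. Thus
\[\det\im G|_{\{b,b'\}}=\det\im B/|\det B|^2.\]
Let $B_0$ be obtained from $B$ by replacing $\im m$ and $\im m'$ with the constant $r_0\im z/2$. Then $\im B_0\le\im B\le C\im B_0$. The matrix $P:=\im(B-B_0)$ satisfies $0\le P\le\im B$, whence $\|P^{1/2}B^{-1}P^{1/2}\|\le1$ and $|\det B_0|\le4|\det B|$. So we may replace $B$ by $B_0$ at the cost of a constant factor.

Minami's lemma (\cite{Min}, Lemma 2) states that, for a symmetric $2\times2$ matrix $B_2$ with $\im B_2>0$,
\[\iint_{\mathbb{R}^2}\det\im\big[-(B_2+{\rm diag}(v,v'))^{-1}\big]\,dv\,dv'\le\pi^2.\]
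It follows that $\be'\det\im G|_{\{b,b'\}}\le Cr_0^{-2}$. The scalar version of the argument gives $\be'\im G(b,b)\le Cr_0^{-1}$.

Finally, $\im G(y,y)=\im z\,\|G_y\|^2$ and $\det\im G|_{\{y,y'\}}=(\im z)^2\|G_y\wedge G_{y'}\|^2$. Substituting (\ref{maxp}) and applying Cauchy--Schwarz transfers both bounds from the marked hubs to $y$ and $y'$. The proof for a star is the same, since smallness does not depend on the controls.
\end{proof}

In other words, on $\Omega$ we may replace $\varrho^*$ by $h$ and $K^*$ by $h^2$ in admissible integrals, losing only a power of $R$. For small trees, the event $\Omega^c$ contributes negligibly, by (\ref{chi}) and (\ref{crude}). Hence, using (\ref{square}), we have for the Dirichlet problem
\begin{equation}\label{smallWM}
\bn_w\Big[\iint K^*d\mu\,d\mu\Big]\le w^Ch^2,\qquad\bn_w\big[D^*_{[0,4R]}+(D^*_{[0,4R]})^2\big]\lesssim h.
\end{equation}
Similarly, let $n$ be the number of $\theta_k$ within distance $s\in[h,1/2]$ of $1$. Taking $z=1+is$ gives
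\begin{equation}\label{twoev}
\bn_w[n]\le w^Cs,\qquad\bn_w[n(n-1)]\le w^Cs^2.
\end{equation}

We now show that spectral interactions have range at most $R$. Let $s_j$ and $M_j$ be the positions and admittances of the stars in (T3). Let $B_r(z)\in SL_2(\mathbb{C})$ be the transfer matrix over $[0,r]$ of the equation $f''=-\sum_jM_j(z)f(s_j)\delta_{s_j}$.

\begin{lem}\label{furst}
There are constants $s,c,C>0$ such that $\be\|B_r(z)v\|^{-s}\le Ce^{-cr}$ for all $r\ge0$, all $z\in\mathbb{D}$ and all unit vectors $v\in\mathbb{C}^2$.
\end{lem}
\begin{proof}
By scaling, we may take $z=1+ih'$ with $h'$ small; we also allow $h'=0$. We have $\|B_r\|\le e^r\prod_{s_j\le r}(1+|M_j|)$.

For $0<s<1$, Kolmogorov's inequality for Herglotz functions gives
\[\int_1^2|M(Ez)|^sdE\le C_s|M(-1)|^s,\]
and a star of intensity $\Delta\bn$ has $\be|M(-1)|=\Delta\bn[Y]$. For $s\le1/2$ we have $(1+t)^s-1\le t^s\wedge t^{1-s}$. Since the intensity of the stars is scale invariant, we deduce that
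\[\int\Delta\pi(d\Delta)\,\be\big[(1+|M(z)|)^s-1\big]\le C\int_0^\infty\Delta^{-\alpha}(\Delta^s\wedge\Delta^{1-s})\,d\Delta.\]
This is finite if $s<(\alpha-1)\wedge(2-\alpha)$. Thus, for such $s$, $\be\|B_r(z)\|^s\le e^{Cr}$ uniformly in $h'$.

At $z=1$, the matrices for successive unit intervals are i.i.d. and real. With positive probability, all the subtrees on such an interval have arbitrarily small total mass and heights, and then all the $M_j$ are positive. So the support contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and also a matrix with a non-zero lower left entry. It therefore lies in no compact subgroup and preserves no finite set of lines. Furstenberg's theorem (\cite{BL}, Part A, Theorem II.4.1 and Corollary III.3.4) shows that $n^{-1}\be\ln\|B_n(1)v\|$ converges to a positive limit, uniformly over real unit vectors.

Considering real and imaginary parts, we can fix $n$ such that $\be\ln\|B_n(1)v\|\ge2$ for all complex unit vectors $v$. Almost-surely, $1$ is not a Dirichlet eigenvalue of any of the subtrees, and only finitely many of them have an eigenvalue below $2$. Hence $B_n(z)\to B_n(1)$ as $h'\to0$. The moment bound then gives $\be\ln\|B_n(z)v\|\ge1$ for small $h'$, and so $\be\|B_n(z)v\|^{-s}\le1-s/2$ for a sufficiently small $s$. The lemma follows by iteration, using independence.
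\end{proof}

\begin{propn}\label{local}
Fix $k$, and let $\Omega_k:=\Omega\cap\{\hgt>1,\ \sigma+\hgt\le h^{-k}\}$. Under either boundary condition, and uniformly in $z\in\mathbb{D}$, the integrals over $\Omega_k$ with respect to $\bn$ of
\[\int_{|y|\ge R/10}|u_A|^2d\mu\qquad\text{and}\qquad\iint_{d(y,y')\ge R/5}|G|^2d\mu\,d\mu\]
are negligible. The same is true of $\int\|\varrho_y-\varrho_y'\|\mu(dy)$, where $\varrho'_y$ is computed with an additional Dirichlet condition on a closed set, possibly depending on $y$, at distance at least $R$ from $y$.
\end{propn}
\begin{proof}
On $\Omega_k$, the quantities $\sigma$, $1/\sigma$ and the diameter are bounded by a power of $1/h$. This condition does not involve the root, and it implies such bounds on $|G|$, $\|G_y\|$ and $|m_A|$.

Consider first the Neumann problem. On the segment from a typical leaf $y$ to $\rho$, the function $G_\rho$ solves the equation of Lemma \ref{furst}. Its derivative vanishes at $y$ and has modulus one at $\rho$. Hence
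\[|G(\rho,y)|\le(1+|G(\rho,\rho)|)\big/\|B_{|y|}(1,0)^T\|.\]
By (T3) and Lemma \ref{furst}, $\int_{|y|\ge R/10}|G_\rho|^2d\mu$ has negligible integral. Re-rooting gives the claim for $\iint|G|^2$. The claims for $u_A=-m_AG_\rho$ and for the Dirichlet problem follow from (\ref{glue}).

For the last statement, put $\tau:=\sup_{d(y,y')\ge R/2}|G_y(y')|$. By (\ref{maxp}), each value in this supremum is at most twice the value at a nearby marked hub $b$. On a control at $b$ we have $|G_y|\ge|G_y(b)|/2$. Therefore
\[\tau^2\le Cr_0^{-1}\int_{d(y,y')\ge R/5}|G_y(y')|^2\mu(dy').\]
Let $f$ be the real or imaginary part of $G_y$, and let $\bar f:=(f\wedge\tau)\vee(-\tau)$. The resolvent equation gives
\[\mathcal{E}(\bar f,\bar f)=\mathcal{E}(f,\bar f)\le\tau\Big(1+4\int|G_y|\,d\mu\Big),\]
and $f-\bar f$ vanishes at distance $R/2$ or more from $y$. So, in the norm $(\mathcal{E}+\|\cdot\|^2)^{1/2}$, the function $G_y$ is within $h^{-C_k}\tau^{1/2}$ of the subspace satisfying the additional condition. The form $\mathcal{E}-z\langle\cdot,\cdot\rangle$ is bounded in this norm, and its modulus is coercive with constant $ch$. By C\'ea's lemma, the modified Green function $G'_y$ satisfies $\|G_y-G_y'\|\le Ch^{-1-C_k}\tau^{1/2}$. As $\varrho_y=(hE)^2\int G_y^2\,d\mu$, this completes the proof.
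\end{proof}

By Cauchy's formula, the first two statements extend to $z$-derivatives, and in particular to $g$. For small trees we may remove the restriction to $\Omega_k$ in the first statement, by (\ref{chi}).

\section{The contribution of a wide hub}\label{s4}

We begin by defining $\Psi$. Let $\mathcal{N}_x$ be a Poisson process on $\mathbb{R}\times(0,\infty)$ with intensity $x\,dt\,\nu(dp)$, and let $\tilde{\mathcal{N}}_x$ be its compensated version. Let $a:=\pi\bar p\,(i-\cot\pi\gamma)$, which is the value of $\bn[m_A]$ at $1+i0$. For $\im\zeta>0$, set
\[\mathsf{M}_x(\zeta):=xa+\int\frac{p}{t-\zeta}\,\tilde{\mathcal{N}}_x(dt,dp),\qquad\mathsf{d}_x:=-(\ln\mathsf{M}_x)''(i).\]
The integral converges in $L^{3/2}$ by Lemma \ref{poles}. As $\im\mathsf{M}_x(\zeta)=\sum p\im\zeta/|t-\zeta|^2$, it defines a Herglotz function, and so $|\mathsf{d}_x|\le C$. Writing $\nabla$ for the change caused by adding a point to a Poisson process, define
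\[\psi(x):=\be|\mathsf{d}_x|^2+2x\re\iint\frac{\be\nabla_{(t,p)}\mathsf{d}_x}{(t+i)^2}\,dt\,\nu(dp),\qquad\Psi(x):=\int_1^2\psi(xE^\kappa)\,\frac{dE}{E}.\]

\begin{lem}\label{psi}
We have $|\psi(x)|\le C(1+1/x)$, and $\psi(x)\to-\frac32\sin^2\pi\gamma$ as $x\to\infty$.
\end{lem}
\begin{proof}
Fix $p_0$ with $\nu([p_0,\infty))>0$. Keeping only the $\lceil x\rceil$ points with $p\ge p_0$ that have the smallest $|t|$, we find that
\begin{equation}\label{negM}
\be(\im\mathsf{M}_x(i))^{-k}\le C_k(x^{-1}+x^{-2})^k.
\end{equation}
Cauchy's estimate gives $|\nabla_{(t,p)}\mathsf{d}_x|\le Cp/\im\mathsf{M}_x(i)$, and the first claim follows.

As $x\to\infty$, $\mathsf{M}_x/x\to a$ locally uniformly in probability. Hence $\be|\mathsf{d}_x|^2\to0$ and, by (\ref{negM}), $x\be\nabla_{(t,p)}\mathsf{d}_x\to-2p/(a(t-i)^3)$. Since $\int(t+i)^{-2}(t-i)^{-3}dt=3\pi i/8$, dominated convergence gives
\[\psi(x)\to-\tfrac32\re(i\pi\bar p/a)=-\tfrac32\sin^2\pi\gamma.\qedhere\]
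\end{proof}

Now let $\Delta\in[\Delta_-,\Delta_+]$, and let $\mathcal{S}$ be a star of intensity $\Delta\bn_w$, with subtrees $A_i$. Heights are measured from its centre, where no boundary condition is imposed. Put $\mathcal{D}_I:=\int_{|y|\in I}\varrho_y\,\mu(dy)$ for $I\subset[0,4R]$.

A \emph{near region} is a symmetric set $\mathcal{R}\subset[0,4R]^2$ that is a disjoint union of at most seven rectangles $I\times I'$. We require that one of them be $I_0\times I_0$, with $I_0\supset[0,R)$, and that each of the others have a side contained in $[R,4R]$. Define
\[J_\mathcal{R}:=\int_1^2\iint_{(|y|,|y'|)\in\mathcal{R}}K(y,y')\,\mu(dy)\mu(dy')\,\frac{dE}{E}.\]
The main result of this section follows, in which $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\begin{propn}\label{star}
Uniformly in $\Delta$, $I$ and $\mathcal{R}$, we have\\
(a) $\|\be[\mathcal{D}_I\otimes\mathcal{D}_I]\|_{HS}\le h^{c\eta}$;\\
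(b) $\be|J_\mathcal{R}-\Psi(h\Delta)|\le h^{c\eta}$.
\end{propn}

\begin{proof}
\emph{Step 1: preliminary bounds.} By (\ref{glue}), $\mathcal{D}_I=\mathcal{D}^0_I+d_I$, where
\[\mathcal{D}_I^0:=\sum_iD_I(A_i),\qquad d_I:=-(hE)^2\partial_z\frac{M_I}{M},\qquad M_I:=\int_{|y|\in I}u^2d\mu.\]
Write $d:=d_{[0,\infty)}=-(hE)^2(\ln M)''$. We have $\im z\,|M_I|\le\im z\,\|u\|^2=\im M$. So Cauchy's estimate on the disc of radius $h/2$ about $z$ gives $|d_I|\le C$.

Suppose a further tree, of admittance $\tilde m$, is attached at the centre, and put
\[e:=1\wedge(|\tilde m(z)|/\im M(z)).\]
The functions $|\tilde m|$ and $\im M$ vary by bounded factors on the disc. Hence the same estimate shows the following.
\begin{itemize}
\item[($\ast$)] The quantity $d_I$ changes by at most $Ce$, whether or not the new points are included in $M_I$. The restriction of $g$ to $\mathcal{S}^2$ changes by at most $Ce$ in $L^2(\mu\otimes\mu)$.
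\end{itemize}

To bound $\im M$ from below, fix a set of unit mass trees, of positive probability, on which the widths, $\theta_1$, $1/\theta_1$ and $1/q_1$ are bounded. Their rescalings provide subtrees of $\mathcal{S}$ whose lowest eigenvalues form a Poisson process on $[1/4,\infty)$, of intensity at least $c\Delta\theta^{\kappa-1}d\theta$, and which have $q_1\ge c\theta^{-\gamma}$. If $\ell$ is the distance from $\re z$ to this process, then $\im M(z)\ge ch/(h^2+\ell^2)$. Thus
\begin{equation}\label{imM}
\be(\im M(z))^{-k}\le C_kh^{k(1-2\delta)},\qquad z\in\mathbb{D}.
\end{equation}
Lastly, $|\mathcal{D}_I|\le S+C$, where $S:=\sum_iD^*_{[0,4R]}(A_i)$. By (\ref{smallWM}), (\ref{chi}) and (\ref{crude}),
\begin{equation}\label{Smom}
\be S^2\le h^{-C\delta},\qquad\be S^4\le w^C.
\end{equation}

\emph{Step 2: variances.} By ($\ast$) and (\ref{imM}), the $L^4(\bp)$ norm of $\nabla_A\mathcal{D}_I(E)$ is at most
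\[C\big(D^*(A)+h^{1-2\delta}|m_A(z)|\big).\]
The integral of this over $E$ is at most $h^{1-3\delta}\chi(A)$. We also have $|\nabla_A\mathcal{D}_I|\le C(1+\chi(A))$. The Poincar\'e inequality, together with the inequalities of Minkowski and H\"older and (\ref{Smom}), now yields
\begin{equation}\label{var}
{\rm Var}\langle\mathcal{D}_I,\mathcal{D}_{I'}\rangle+\be\langle\mathcal{D}_I-\be\mathcal{D}_I,\mathcal{D}'_I\rangle^2\le w^C\Delta h^2\le w^Ch.
\end{equation}
Here $\mathcal{D}_I'$ is an independent copy of $\mathcal{D}_I$, on which we condition when bounding the second term.

\emph{Step 3: means.} Lemma \ref{mean} gives $\|\be\mathcal{D}_I^0\|\le w^Ch^{1/2}$. We claim that $\|\be d_I\|\le h^{c\eta}$. For $1\le s\le1+h^{1/2}$, scaling shows that $\be d_I(sE)$ equals $\be d_I(E)$ computed with $(s^\kappa\Delta,s^\kappa w,s^\beta I)$ in place of $(\Delta,w,I)$.

Changing the first two parameters adds an independent family of subtrees. By (\ref{mbound}), their total admittance satisfies $\be|\tilde m|\lesssim\Delta w^{-1/2}$. By ($\ast$) and (\ref{imM}), the effect on $\be d_I(E)$ is at most $h^{-C\delta}w^{-1/2}$.

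To deal with the change in $I$, note that the series for $u_A$ and the inequalities of Minkowski and Cauchy--Schwarz give
\[\int_1^2h|u_A(y)|^2dE\le C(1+\sigma|y|).\]
This remains true if $z$ is shifted by at most $h/2$. The symmetric difference of $I$ and $s^\beta I$ has length $O(Rh^{1/2})$. So Cauchy's formula, Mecke's formula, (\ref{chi}) and (\ref{imM}) bound the effect of this change by $w^Ch^{1/2}$ in $L^1(dE)$.

On the other hand, $E^{-2}d_I(E)$ is the $E$-derivative of a function of size $O(h)$. Its average over $[E,E(1+h^{1/2})]$ is therefore $O(h^{1/2})$. Together, these bounds give $\|\be d_I\|_1\le h^{c\eta}$, and the claim follows as $|d_I|\le C$.

Since $\|\be[\mathcal{D}_I\otimes\mathcal{D}_I]\|_{HS}^2=\be\langle\mathcal{D}_I,\mathcal{D}_I'\rangle^2$, part (a) follows from (\ref{var}) and (\ref{Smom}).

\emph{Step 4: reduction of (b).} Let $g^0$ be the kernel with a Dirichlet condition at the centre. The function $\lambda\mapsto\int_1^2|\varphi((\lambda-E)/(hE))|^2dE/E$ has total variation $O(h)$. By interlacing, the integral of $|g|^2-|g^0|^2$ over $E$ and the whole of $\mathcal{S}^2$ is thus $O(h)$. Outside $\mathcal{R}$, one of the two points has height at least $R$, and there $g-g^0$ is negligible by Proposition \ref{local}. Hence, up to an error $O(h)$ in $L^1(\bp)$,
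\[J_\mathcal{R}=\sum_{I\times I'}\langle\mathcal{D}_I,\mathcal{D}_{I'}\rangle-\int_1^2\iint_\mathcal{R}|g^0|^2d\mu\,d\mu\,\frac{dE}{E}.\]
The last term is a Poisson sum of quantities bounded by $Ch\chi(A_i)$. With (\ref{var}), this shows that the right-hand side has variance at most $w^Ch$. It remains to compute its mean.

In $\sum\langle\mathcal{D}^0_I,\mathcal{D}^0_{I'}\rangle$, pairs of distinct subtrees contribute $O(w^Ch)$ by Step 3. The terms from a single subtree combine with $|g^0|^2$ to give the kernel $K$ of that subtree, and so contribute $O(w^Ch)$ by (\ref{smallWM}). By Proposition \ref{local}, $d_I$ is negligible for $I\subset[R,\infty)$, and so is $d-d_{I_0}$. We are left with
\[\be\|d\|^2+2\be\langle d,\mathcal{D}^0_{I_0}\rangle,\]
together with terms $\be\langle d_I,\mathcal{D}^0_{I'}\rangle$ in which $I'\subset[R,4R]$. Mecke's formula gives
\begin{equation}\label{mecke}
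\be\langle d_I,\mathcal{D}^0_{I'}\rangle=\Delta\bn_w\langle\be\nabla_Ad_I,D_{I'}(A)\rangle+O(w^Ch^{1/2}),
\end{equation}
and we know that $|\be\nabla_Ad_I|\le h^{-C\delta}|hm_A(z)|$.

We evaluate these expressions at a fixed $E$. By scaling we may take $E=1$. This replaces $\Delta$ by $E^\kappa\Delta$, and changes $w$ and $R$ by bounded factors. Put $x:=h\Delta$ for the new value of $\Delta$, and use the variables $z=1+h\zeta$ and $t_k:=(\theta_k-1)/h$.

\emph{Step 5: one resonance per subtree.} Let $Q:=h^{-1/3}$. Call $\theta_k$ \emph{resonant} if $|t_k|\le Q$, and let $n$ be the number of resonant eigenvalues of $A$. By (\ref{chi}), we may assume that $\chi\le w^3$. Then the non-resonant terms contribute at most $w^C/Q$ to $hm_A$, to $\|hu_A\|$ and to $D^*(A)$. Moreover, by Lemma \ref{mean}, (\ref{mbound}) and (\ref{twoev}),
\[\Delta\bn_w[D^*+h\hat m_A]\le w^C,\qquad\Delta\bn_w[n]\le w^CQ,\qquad\Delta\bn_w[n(n-1)]\le w^Ch^{1/3}.\]
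So, in (\ref{mecke}), we may discard the non-resonant terms and the trees with $n\ge2$, at a cost of $w^Ch^{1/3}$.

If $n=1$ and $\theta_k$ is resonant, the series for $u_A$ gives
\[\frac{q_k}{1+t_k^2}\int_{|y|\ge R}\phi_k^2\,d\mu\le C\int_{|y|\ge R}|hu_A|^2d\mu+w^CQ^{-2}.\]
By Proposition \ref{local}, it follows that $\Delta\bn_w[D^*_{[R,\infty)}|hm_A|]\le w^Ch^{1/3}$. This disposes of the terms with $I'\subset[R,4R]$, and allows us to replace $D_{I_0}$ by $D$.

For a Herglotz function $f$ of $\zeta$, let
\[\Xi(f):=-\be\big[(\ln(hM+f)-\ln(hM))''(i)\big],\]
so that $\be\nabla_Ad=\Xi(hm_A)$. By (\ref{imM}), $\Xi$ is Lipschitz with constant $h^{-C\delta}$ for the supremum norm on $\{|\zeta-i|\le1/2\}$. A resonant term of $hm_A$ equals $(1+O(hQ))p_k/(t_k-\zeta)$. Lemma \ref{poles} therefore gives
\begin{equation}\label{cross}
\Delta\bn_w\big[\overline{D(A)}\,\Xi(hm_A)\big]=x\iint\frac{\Xi(p/(t-\cdot))}{(t+i)^2}\,dt\,\nu(dp)+O(h^{-C\delta}w^{-1/2}).
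\end{equation}

\emph{Step 6: coupling.} We claim that $M$ and $\mathsf{M}_x$ can be coupled so that
\begin{equation}\label{couple}
\be|hM(1+h\zeta)-\mathsf{M}_x(\zeta)|\le h^{-C\delta}w^{-1/2},\qquad|\zeta-i|\le3/4.
\end{equation}
The non-resonant part of $hM$ has variance at most $w^CQ^{-1}\Delta\bn[h\hat m_A]\le w^Ch^{1/3}$. By Lemma \ref{poles} and (\ref{mbound}), its mean is
\[xa-x\bar p\int_{-Q}^Q\frac{dt}{t-\zeta}+O(h^{-C\delta}w^{-1/2}).\]
The part of the compensated integral in $\mathsf{M}_x$ with $|t|>Q$ has $L^{3/2}$ norm at most $Cx^{2/3}Q^{-1/3}$. It thus suffices to compare the resonant part of $hM$ with the sum of $p/(t-\zeta)$ over the points of $\mathcal{N}_x$ with $|t|\le Q$.

Subtrees with $n\ge2$ contribute at most $w^Ch^{1/3}$ in mean. Those with $n=1$ give a Poisson process of points $(t,p)$. By Lemma \ref{poles}, its intensity differs from $x\,dt\,\nu(dp)$ on $\{|t|\le Q\}$ by a signed measure whose total variation gives $p/|t-i|$ an integral of at most $h^{-C\delta}w^{-1/2}$. Coupling the two processes through the minimum of their intensities proves (\ref{couple}).

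By Cauchy's formula, (\ref{couple}) also holds for the supremum $Z$ of the difference over $|\zeta-i|\le1/2$. Let $\iota:=\min(\im hM,\im\mathsf{M}_x)$, evaluated at $\zeta=i$. Then $|d-\mathsf{d}_x|\le C(Z/\iota)^{1/2}$. Likewise, the changes in $d$ and $\mathsf{d}_x$ caused by adding $p/(t-\zeta)$ to $hM$ and $\mathsf{M}_x$ differ by at most $Cp\,\iota^{-1}(Z/\iota)^{1/2}$. By (\ref{negM}), (\ref{imM}) and Cauchy--Schwarz, we may replace $hM$ by $\mathsf{M}_x$ in $\be|d|^2$ and in (\ref{cross}), at a cost of $h^{-C\delta}w^{-1/4}$. The result is $\psi(x)$. Undoing the scaling and integrating over $E$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
In view of Lemma \ref{psi}, only the behaviour at zero remains. Take $\Delta=\Delta_-$, $x=h^\delta$ and $\mathcal{R}=[0,R)^2$. The event $\Omega$ fails for $\mathcal{S}$ with negligible probability, so Proposition \ref{WM} gives
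\[\be|J_\mathcal{R}|\lesssim h^2(\Delta^2+\Delta w^C).\]
By Proposition \ref{star}(b), $|\Psi(x)|\le x^{2-C\epsilon/\delta}+x^{c\eta/\delta}$ for small $x$. As $\Psi$ does not depend on $\epsilon$, $\delta$ or $\eta$, the claim follows.
\end{proof}

To apply Proposition \ref{star} inside a tree, let $\mathcal{S}_b$ be the star formed by the small subtrees at a wide hub $b$. By (T4), it has the law considered above. Let $e_b$ be the quantity $e$ of Step 1 that arises on attaching the rest of the tree to $\mathcal{S}_b$.

\begin{lem}\label{rest}
For $t\ge1$, and either boundary condition at the root,
\[\bn\Big[\sum_{b\text{ wide},\,|b|\le t}\|e_b\|_1\Big]\le t\,h^{\alpha+c\eta}.\]
\end{lem}
\begin{proof}
By (T4), the hubs in the sum have total measure at most $Cth^{\alpha-\alpha\delta}$. By (\ref{mbound}), the subtrees at $b$ that are not small have total admittance of mean modulus $\lesssim\Delta_b w^{-1/2}$.

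For the root side, take a test function that decreases linearly from $1$ at $b$ to $0$ at distance $1\wedge|b|$ along the path to $\rho$. This shows that its admittance at $-1$ has modulus at most $1+1/|b|+\sum|M_j(-1)|$, where the sum is over the stars on that part of the path. The sum has a bounded moment of some positive order, as in Lemma \ref{furst}. Hence, except for a proportion $h^c$ of the hubs, the admittance at $z$ has $L^1(dE)$ norm $\lesssim h^{-1/2}$. Both admittances are independent of $\mathcal{S}_b$, so (\ref{imM}) completes the proof.
\end{proof}

\section{Almost-sure asymptotics}\label{s5}

We now assume that $\alpha<3/2$, and estimate (\ref{PhiK}) under $\bn$. Call $\{jR\le|y|<(j+1)R\}$ the $j$th \emph{slab}. A pair of points in slabs $j\le j'$ is \emph{near} if $j'\le j+2$ and $|y\wedge y'|\ge(j-1)R$. Otherwise it is \emph{far}. Write $\Phi(1,h)=\Phi_{\rm near}+\Phi_{\rm far}$ accordingly.

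A tree is \emph{regular up to height} $t\le5R$ if, up to that height, it has at most one wide hub and no hub of width greater than $\Delta_+$. Of two wide hubs, at least one lies on the root side of the other. So (T4) and (\ref{VW}) give
\begin{equation}\label{irreg}
\bn(\text{not regular})\lesssim\Delta_+^{-\alpha}+\Delta_-^{-\alpha}\Delta_-^{1-\alpha}\lesssim h^{\alpha+\alpha\delta}.
\end{equation}
Put $\Lambda:=h^{-\alpha-2\epsilon}$. Let $\Omega^*$ be the event that $\Omega$ and the following conditions hold:
\begin{itemize}
\item $10R\le\hgt\le H$, $\sigma\le h^{-3}$ and $\sum_{j\ge1}L_{jR}\le\Lambda$;
\item no hub up to height $3R$ has width greater than $\Delta_-$;
\item every subtree above a height $jR$, $j\ge0$, is regular up to height $5R$.
\end{itemize}
By (T2), (\ref{VW}), (\ref{irreg}) and Markov's inequality,
\begin{equation}\label{good}
\bn\big(\{10R\le\hgt\le H\}\setminus\Omega^*\big)\le h^{1+\epsilon}.
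\end{equation}

\begin{lem}\label{near}
We have $\bn\big[\,|\Phi_{\rm near}-\sum_{b\text{ wide}}\Psi(h\Delta_b)|\,;\Omega^*\big]\le h^{1+c\delta}$.
\end{lem}
\begin{proof}
Classify the near pairs according to $b=y\wedge y'$. By (T4) and Mecke's formula, those with $|b|\le H$ and $\Delta_b\le\Delta_-$ have total measure
\[\lesssim H\int_0^{\Delta_-}\Delta^2\pi(d\Delta).\]
By Proposition \ref{WM}, they contribute $\lesssim h^2H\Delta_-^{2-\alpha}=h^{1+(2-\alpha)\delta-\epsilon}$.

Now let $b$ be wide and in slab $i$. Its near pairs consist of points in distinct subtrees at $b$, with $j\in\{i,i+1\}$ and $j\le j'\le j+2$. Their heights above $b$ range over a near region $\mathcal{R}_b$. We remove the pairs with a point in a subtree that is not small, and add the pairs in $\mathcal{R}_b$ that lie in the same small subtree. By Proposition \ref{WM} and (\ref{VW}), the total cost over all such $b$ is
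\[\lesssim H\Delta_-^{-\alpha}h^2\big(\Delta_+^2w^{-(1-1/\alpha)}+\Delta_+w\big)\le h^{1+c\eta}.\]
We are now integrating over the pairs in $\mathcal{S}_b$ with heights in $\mathcal{R}_b$. By ($\ast$), replacing the kernel $K$ of the tree by that of $\mathcal{S}_b$ costs at most $C\|e_b(1+S)\|_1$. Summed over $b$, this has integral at most $h^{1+c\eta}$, by Lemma \ref{rest}, (\ref{Smom}) and Cauchy--Schwarz. What remains is $J_{\mathcal{R}_b}$, to which Proposition \ref{star}(b) applies.
\end{proof}

The far pairs are controlled by the next lemma, in which the restriction on $\alpha$ is used.

\begin{lem}\label{cell}
Let $I$ be $[R,2R)$ or $[2R,4R)$, and let $t:=\sup I+R$. There is a $\mathcal{B}_t$-measurable $\mathcal{H}$-valued function $\xi_I$ such that $\bn[\|D_I-\xi_I\|;\text{regular up to height }t]$ is negligible, and
\[\|\bn[\xi_I]\|+\|\bn[\xi_I\otimes\xi_I]\|_{HS}\le h^{\alpha+c\delta}.\]
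\end{lem}
\begin{proof}
Let $\xi_I$ equal $\bn[D_I\mathbf{1}_\Omega\,|\,\mathcal{B}_t]$ on regular trees, and zero otherwise. Imposing a Dirichlet condition at heights $t$ and above turns $D_I$ into a $\mathcal{B}_t$-measurable function. By Proposition \ref{local}, it changes $D_I$ negligibly; off $\Omega_k$ we use (\ref{crude}) and (\ref{VW}), with $k$ large. This proves the first claim.

By Lemma \ref{mean}, Proposition \ref{WM}, (\ref{VW}) and (\ref{irreg}),
\[\|\bn[\xi_I]\|\lesssim h^{3/2}+h\,\bn[V;\text{not regular}]\lesssim h^{3/2}+h^{\alpha+(\alpha-1)\delta}.\]

By Jensen's inequality, it remains to bound $\bn[D_I\otimes D_I;\Omega,\text{regular}]$. Here we use that the Hilbert--Schmidt norm is monotone on positive operators, and that its square is at most the product of the trace and the operator norm.

Suppose first that $W\le\Delta_-$. Split this event into $\{W\le1\}$ and $O(\ln(1/h))$ dyadic classes $\{v/2<W\le v\}$, taking $v=1$ for the first class. Let $\Gamma_v$ be the contribution of a class. By (\ref{square}), Proposition \ref{WM} and (\ref{VW}),
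\[{\rm tr}\,\Gamma_v\lesssim hv^{1-\alpha}+h^2v^{2-\alpha}\lesssim hv^{1-\alpha}.\]
For $f\in\mathcal{H}$, (\ref{crude}) gives
\[\langle D_I,f\rangle^2\le\|D^*_I\|_1\big\|D_I^*|f|^2\big\|_1\lesssim hV\big\|D_I^*|f|^2\big\|_1.\]
Proposition \ref{WM} then shows that $\|\Gamma_v\|\lesssim h^2v^{2-\alpha}$. Hence
\[\sum_v\|\Gamma_v\|_{HS}\lesssim h^{3/2}\Delta_-^{3/2-\alpha}=h^{\alpha+(3/2-\alpha)\delta}.\]

Suppose next that there is exactly one wide hub $b$ up to height $t$. Let $U$ be the set of points of height at most $t$ outside $\mathcal{S}_b$. By ($\ast$), $D_I$ is the sum of three terms:
\begin{itemize}
\item the function $\mathcal{D}_{I'}$ of the star $\mathcal{S}_b$, where $I'=(I-|b|)\cap[0,\infty)$;
\item a term bounded by $Ce_b$;
\item a term bounded by $\int_U\varrho^*d\mu$.
\end{itemize}
The first contributes at most $h^{\alpha+c\eta}$, by (T4) and Proposition \ref{star}(a). So does the second, by Lemma \ref{rest}. The trace of the contribution of the third is $\lesssim\bn[h\mu(U)+h^2\mu(U)^2]$, integrated over the present event. The set $U$ lies in the root side and the subtrees at $b$ that are not small, and contains no hub of width greater than $\Delta_-$. So (T4) and (\ref{VW}) bound this trace, up to a power of $R$, by
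\[\Delta_-^{-\alpha}\Big(h\Delta_-^{2-\alpha}+h^2\Delta_-^{3-\alpha}+h\Delta_+w^{-c}+(h\Delta_+w^{-c})^2+h^2\Delta_+\Delta_-^{2-\alpha}\Big)\le h^{\alpha+c\eta}.\qedhere\]
\end{proof}

\begin{lem}\label{far}
We have $\bn(|\Phi_{\rm far}|>h^\epsilon,\ \Omega^*)\le Ch^{1+\epsilon}$.
\end{lem}
\begin{proof}
Far pairs are at distance at least $R$. So, by Proposition \ref{local}, we may drop the term $|g|^2$ from $K$. Let $\mathcal{A}_j$ be the collection of subtrees above height $jR$. Write $\xi:=\xi_{[R,2R)}$ and $\xi':=\xi_{[2R,4R)}$, and put
\[X_j:=\sum_{A\in\mathcal{A}_{j-1}}\xi(A),\qquad U_j:=\sum_{A\ne A'\in\mathcal{A}_{j-1}}\langle\xi(A),\xi(A')+2\xi'(A')\rangle,\qquad j\ge2.\]
For $j=0,1$, let $X_j$ be the integral of $\varrho$ over slab $j$, computed with a Dirichlet condition at heights $(j+2)R$ and above. Then $X_j$ is $\mathcal{B}_{(j+2)R}$-measurable for every $j$.

On $\Omega^*$, $\int\|\varrho_y\|\mu(dy)$ is bounded by a power of $1/h$. Therefore Proposition \ref{local} and Lemma \ref{cell} show that, outside a set of negligible measure and up to a negligible error, $\Phi_{\rm far}=2Z_1+Z_2$ on $\Omega^*$, where
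\[Z_1:=\sum_{k\ge3}\langle S_k,X_k\rangle,\qquad S_k:=\sum_{j\le k-3}X_j,\qquad Z_2:=\sum_{j\ge2}U_j.\]

We make two truncations. By (\ref{square}), Propositions \ref{WM} and \ref{local}, and (\ref{VW}), we have $\bn[\|X_j\|^2;\Omega^*]\lesssim h$ for $j=0,1$. So, for a suitable $C_1$, we may set these two terms to zero when their norms exceed $R^{C_1}$. This affects a subset of $\Omega^*$ of measure at most $h^{1+\epsilon}$.

For $j\geq2$, let $l_j:=L_{(j-1)R}$ if $(j-1)R\le H$ and $\sum_{1\le i<j}L_{iR}\le\Lambda$. Otherwise set $l_j$, $X_j$ and $U_j$ to zero. This changes nothing on $\Omega^*$. Now $\sum l_j\le\Lambda$ and $\bn[\sum l_j]\le H$. Given $\mathcal{B}_{(j-1)R}$, the sums defining $X_j$ and $U_j$ are over a Poisson process of intensity $l_j\bn$. Everything vanishes off the set $\{\hgt>R\}$, which has finite measure.

Let $\vartheta:=h^{\alpha+c\delta}$ be the bound of Lemma \ref{cell}, so that $\Lambda\vartheta\le1$. Put
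\[\Gamma:=\bn[\xi\otimes\xi]+\Lambda\,\bn[\xi]\otimes\bn[\xi],\]
for which $\|\Gamma\|_{HS}\le2\vartheta$. Along each residue class modulo three, the $\bar X_j:=X_j-l_j\bn[\xi]$ are martingale differences, with conditional covariances at most $l_j\Gamma$. Also, $S_k$ is $\mathcal{B}_{(k-1)R}$-measurable. Using orthogonality for the terms $\langle S_k,\bar X_k\rangle$, and Cauchy--Schwarz for the terms $l_k\langle S_k,\bn[\xi]\rangle$, we obtain
\[\bn[Z_1^2]\le C\,\bn\Big[\sum_kl_k\langle S_k,\Gamma S_k\rangle\Big].\]
The difference between $S_k$ and $\bar S_k:=\sum_{2\le j\le k-3}\bar X_j$ has norm $\lesssim1$. Hence Doob's inequality gives
\[\bn[Z_1^2]\lesssim H\vartheta+\Lambda\,\bn\Big[\sup_k\|\Gamma^{1/2}\bar S_k\|^2\Big]\lesssim H\vartheta+\Lambda H\,{\rm tr}(\Gamma^2)\lesssim H\vartheta.\]

By (\ref{ustat}), given $\mathcal{B}_{(j-1)R}$, the variable $U_j$ has mean $O(l_j^2\vartheta^2)$ and variance $O(l_j^2\vartheta^2+l_j^3\vartheta^3)$. It is $\mathcal{B}_{(j+4)R}$-measurable. Splitting the centred terms into five martingales gives
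\[\bn[Z_2^2]\le CH(\Lambda\vartheta^2+\Lambda^2\vartheta^3+\Lambda^3\vartheta^4)\le CH\vartheta.\]
Since $H\vartheta=h^{1+c\delta-\epsilon}$, Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Combining (\ref{good}) with Lemmas \ref{near} and \ref{far},
\[\bn\Big(10R\le\hgt\le H,\ \Big|\Phi(1,h)-\sum_{\Delta_b>\Delta_-}\Psi(h\Delta_b)\Big|>2h^\epsilon\Big)\le Ch^{1+\epsilon}.\]
Apply this to $A^{(r)}$ with $r=h^{-\alpha}$. By (T1), the resulting event has measure at most $Ch^\epsilon$, which is summable along $h=2^{-j}$. For each fixed $A$, the height condition holds for all small $h$. Also, (T4) shows that $\sum_b\Delta_b^p<\infty$ for $p>\alpha$, so that $\sum_b|\Psi(\Delta_b)|<\infty$ by part (a). The Borel--Cantelli lemma now gives, $\bn$-a.e.,
\[\Phi\big(2^{j(2\alpha-1)},2^{-j}\big)\to\sum_b\Psi(\Delta_b).\]
By (T1) and Fubini's theorem, $\bp$-a.s. this holds for $\mathcal{T}^{(u^\alpha)}$ for a.e. $u>0$. That is the claim.
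\end{proof}

\begin{proof}[Proof of Theorem \ref{hear}]
The upper limit in Theorem \ref{main}(b) is a measurable function $F(u)$ of $u$ and the eigenvalues. The Mellin transform
\[\hat\Psi(p):=\int_0^\infty\Psi(x)x^{-1-p}dx\]
is analytic for $0<\re p<2$. It is not identically zero, because it tends to $-\infty$ as $p\downarrow0$. By Fubini's theorem, $\bp$-a.s.,
\[\int_0^\infty F(u)u^{-1-p}du=\hat\Psi(p)\sum_b\Delta_b^p,\qquad\alpha<p<2.\]
Thus the eigenvalues determine $\sum_b\Delta_b^p$ on an interval of values of $p$. By analytic continuation, they determine it for all $p>\alpha$. The largest width is $\lim_{p\to\infty}(\sum_b\Delta_b^p)^{1/p}$. Subtracting its contribution and repeating gives each of the others in turn. All these operations are measurable.
\end{proof}

Our argument does not cover $\alpha=3/2$, where the signal and the noise have the same order, although averaging over scales may still reveal the widths. For larger $\alpha$, the heuristic of the introduction indicates that the signal is lost. This suggests the following, which we have not proved.

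\begin{conj}
Up to null sets, the tail $\sigma$-algebra of $(\lambda_k)_{k\ge0}$ is generated by the widths if $\alpha\le3/2$, and is trivial if $\alpha>3/2$.
\end{conj}

\appendix
\section{Appendix}

We record the facts about a Poisson process $\mathcal{N}$ of intensity $n$ that were used above; the first three can be found in \cite{LP}. Mecke's formula states that
\[\be\sum_{A\in\mathcal{N}}F(A,\mathcal{N})=\int\be F(A,\mathcal{N}+\delta_A)\,n(dA).\]
The Poincar\'e inequality is ${\rm Var}\,F\le\int\be(\nabla_AF)^2n(dA)$. For a symmetric kernel $f$, the sum $U=\sum_{A\ne A'}f(A,A')$ satisfies
\begin{equation}\label{ustat}
\be U=\iint f\,dn\,dn,\qquad{\rm Var}\,U=2\iint f^2dn\,dn+4\int\Big(\int f\,dn\Big)^2dn.
\end{equation}
Finally, the von Bahr--Esseen inequality gives $\be|\int f\,d\tilde{\mathcal{N}}|^{3/2}\le C\int|f|^{3/2}dn$.

\begin{thebibliography}{99}
\bibitem{ADN} R. Abraham, J.-F. Delmas and M. Nassif, \emph{Conditioning (sub)critical L\'evy trees by their maximal degree: decomposition and local limit}, arXiv:2211.02317.
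\bibitem{AW} M. Aizenman and S. Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields 163 (2015).
\bibitem{Ber} N. Berestycki, \emph{On the spectral geometry of Liouville quantum gravity}, arXiv:2512.02538.
\bibitem{BBK} G. Berkolaiko, E. Bogomolny and J. P. Keating, \emph{Star graphs and \v{S}eba billiards}, J. Phys. A 34 (2001).
\bibitem{BK} G. Berkolaiko and J. P. Keating, \emph{Two-point spectral correlations for star graphs}, J. Phys. A 32 (1999).
\bibitem{BGS} E. Bogomolny, U. Gerland and C. Schmit, \emph{Singular statistics}, Phys. Rev. E 63 (2001).
\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.
\bibitem{CKM} R. Carmona, A. Klein and F. Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. 108 (1987).
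\bibitem{CCH} P. H. A. Charmoy, D. A. Croydon and B. M. Hambly, \emph{Central limit theorems for the spectra of classes of random fractals}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{CH0} D. A. Croydon and B. M. Hambly, \emph{Self-similarity and spectral asymptotics for the continuum random tree}, Stochastic Process. Appl. 118 (2008).
\bibitem{CH} D. A. Croydon and B. M. Hambly, \emph{Spectral asymptotics for stable trees}, Electron. J. Probab. 15 (2010), arXiv:1006.1570.
\bibitem{CK} N. Curien and I. Kortchemski, \emph{Random stable looptrees}, Electron. J. Probab. 19 (2014).
\bibitem{DLG02} T. Duquesne and J.-F. Le Gall, \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque 281 (2002).
\bibitem{DLG} T. Duquesne and J.-F. Le Gall, \emph{Probabilistic and fractal aspects of L\'evy trees}, Probab. Theory Related Fields 131 (2005).
\bibitem{GS} B. Gutkin and U. Smilansky, \emph{Can one hear the shape of a graph?}, J. Phys. A 34 (2001).
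\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966).
\bibitem{Kig} J. Kigami, \emph{Harmonic calculus on limits of networks and its application to dendrites}, J. Funct. Anal. 128 (1995).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.
\bibitem{Mie} G. Miermont, \emph{Self-similar fragmentations derived from the stable tree II: splitting at nodes}, Probab. Theory Related Fields 131 (2005).
\bibitem{Min} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. 177 (1996).
\bibitem{Sch} A. J. Schwenk, \emph{Almost all trees are cospectral}, in New directions in the theory of graphs, Academic Press, 1973.
\bibitem{Weg} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981).
\end{thebibliography}

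\end{document}
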